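\documentclass[12pt,oneside,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\M}{\mathbb{M}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\define}{\overset{\mathrm{def}}{=}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The maximum dimension of a subalgebra with an identity]{The maximum
dimension of a subalgebra of $\mathbb{M}_n(F)$ satisfying a polynomial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Polynomial identity, matrix algebra, Lie solvable, standard identity,
Tur\'an number, dimension}
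\subjclass[2020]{Primary 16S50, 16R10; secondary 15A30, 17B30}

\begin{abstract}
We prove an analogue, for arbitrary polynomial identities, of Schur's theorem on
commutative matrix algebras. Let $\Sigma$ be a set of identities over a field
$F$, multilinear if $F$ is finite, and let $d$ be the least degree of a nonzero
consequence of $\Sigma$. For every $n$, the maximum dimension of a subalgebra of
$\M_n(F)$ satisfying $\Sigma$ is attained by a block triangular algebra whose
diagonal blocks are scalar or full. It is therefore an explicit maximum over a
finite list that does not depend on $n$. For $n^2\ge 2d^3$ it equals $t(d,n)+c$,
where $t(d,n)$ is the Tur\'an number and $c=c(\Sigma)$ lies between $1$ and
$d/2$. For $n\ge 2d$ all subalgebras of maximum dimension are conjugate to such
block algebras, and a sharp stability theorem holds. The theorems of Schur and
Jacobson, of Domokos, and of Szigeti, van den Berg, van Wyk and Ziembowski are
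special cases. We obtain formulas, valid for all $n$ and all fields, for Lie
solvable subalgebras of given index and for the standard identities. For large
$n$ we also solve the corresponding problems for linear spaces of matrices, Lie
algebras and complex algebraic groups.
\end{abstract}

\maketitle

\section*{Contents}

\begin{enumerate}[1.]
\item Introduction
\item Preliminaries
\item Block algebras and the passage to an infinite field
\item Symmetrization of subspaces of $\M_n(F)$
\item Subalgebras of $\M_n(F)$ satisfying $\Sigma$: the main theorem
\item The function $\mu(\Sigma,n)$ for particular identities
\item Linear spaces, Lie algebras and algebraic groups
\item Illustrative examples
\item Open questions
\end{enumerate}

\section{Introduction}

The subject of this paper goes back to 1905, when Schur \cite{Sc} found the
largest dimension of a commutative subalgebra of $\M_n(\mathbb{C})$ to be
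$\lfloor n^2/4\rfloor+1$. Jacobson \cite{Ja} removed the restriction on the
field, and Gustafson \cite{Gu} gave a short proof using modules. Recently
Shchastnyi \cite{Sh} has refined the bound in terms of the nilpotency index of
the radical.

Commutativity is the identity $[x,y]=0$, and Schur's question makes sense for
any polynomial identity. It has been answered for two families. Domokos
\cite{Do} treated the identity
\begin{equation}\label{Dq}
[x_1,y_1][x_2,y_2]\cdots[x_q,y_q]=0.
\end{equation}
His bound was made explicit by van Wyk and Ziembowski \cite{WZ1}, and the
maximal subalgebras satisfying \eqref{Dq} were described by Matra\'s, van Wyk
and Ziembowski \cite{MWZ}. Szigeti, van den Berg, van Wyk and Ziembowski
\cite{SBWZ} treated Lie nilpotence of index $m$, that is, the vanishing of the
left-normed commutator $[x_1,\ldots,x_{m+1}]$. Their answer is $t(m+1,n)+1$,
where
\begin{equation}\label{turan}
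t(\ell,n)\define\max\Bigl\{\sum_{i<j}n_in_j:\ n_1,\ldots,n_\ell\in
\mathbb{Z}_{\ge0},\ n_1+\cdots+n_\ell=n\Bigr\}.
\end{equation}
By Tur\'an's theorem \cite{Tu}, $t(\ell,n)$ is also the largest number of edges
in a graph on $n$ vertices with no complete subgraph on $\ell+1$ vertices.

Less is known about other identities. The Lie solvable case is raised in
\cite[Section 9]{SBWZ}. Lie solvability of index $2$ is strictly weaker than
\eqref{Dq} with $q=2$, even for matrix algebras \cite{MSW}, and \cite{WZ2} gives
partial results on whether it allows a larger dimension. For the standard
polynomial $s_e$ of degree $e$, Amitsur and Levitzki \cite{AL} showed that
$\M_n(F)$ satisfies $s_{2n}$, and Birmajer \cite{Bi} studied the subalgebras
that fail to satisfy $s_{2n-2}$. Our purpose is to answer Schur's question for
all identities at once.

We first construct the algebras that turn out to be extremal. Partition the
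$n\times n$ matrices into blocks, with square blocks on the diagonal. Declare
each diagonal block to be \emph{scalar} or \emph{full}, those of size $1$ being
scalar, and give each scalar block a \emph{colour}. The associated \emph{block
algebra} consists of all block upper triangular matrices that have a scalar
matrix in each scalar block, with the same scalar in blocks of the same colour.
For instance, the matrices
\[
\begin{pmatrix}
\alpha I_{n_1}&*&*&*\\
0&\beta I_{n_2}&*&*\\
0&0&*&*\\
0&0&0&\alpha I_{n_4}
\end{pmatrix}\qquad(\alpha,\beta\in F)
\]
form a block algebra with one full block, three scalar blocks and two colours.
The \emph{skeleton} of a block algebra is obtained by shrinking every scalar
block to size $1$. For a block algebra under discussion we always write
$k_1,\ldots,k_r$ for the sizes of the full blocks, $k$ for their sum, $\ell$ for
the number of scalar blocks, and $c$ for the number of colours. Among the block
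algebras in $\M_n(F)$ with a given skeleton, the largest are the \emph{balanced}
ones, in which the sizes of the scalar blocks differ by at most $1$. Their
dimension is
\begin{equation}\label{dimblock}
\tfrac12\bigl(k^2+k_1^2+\cdots+k_r^2\bigr)+k(n-k)+t(\ell,n-k)+c .
\end{equation}
Here $n\ge k+\ell$. If $\ell=0$, then $n=k$ and we read $t(0,0)=0$.

Let $\Sigma$ be a set of noncommutative polynomials over $F$, not all zero, that
is satisfied by the algebra $F$. (Without the last condition no subalgebra of
$\M_n(F)$ satisfies $\Sigma$.) We call $\Sigma$ \emph{admissible} if $F$ is
infinite or all members of $\Sigma$ are multilinear. Let $d(\Sigma)$ be the
least degree of a nonzero consequence of $\Sigma$ for algebras with $1$, and put
\[
\mu(\Sigma,n)\define\max\{\dim_FR:\ R\text{ is a subalgebra of }\M_n(F)
\text{ satisfying }\Sigma\}.
\]

\begin{theorem}\label{main}
Let $F$ be a field, $\Sigma$ an admissible set, and $d=d(\Sigma)$.
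\begin{enumerate}[\rm(a)]
\item For every $n$, the maximum $\mu(\Sigma,n)$ is attained by a block algebra.
It is the largest value of \eqref{dimblock} over the skeletons satisfying
$\Sigma$ that occur in $\M_n(F)$, and all such skeletons have size
$k+\ell\le d$.
\item If a subalgebra $R$ of $\M_n(F)$ satisfies $\Sigma$ and
\begin{equation}\label{near}
\dim_FR\ge\mu(\Sigma,n)-\lfloor n/d\rfloor+2,
\end{equation}
then $R$ is conjugate to a subalgebra of a block algebra satisfying $\Sigma$. In
particular, if $n\ge2d$, then every subalgebra of dimension $\mu(\Sigma,n)$
satisfying $\Sigma$ is conjugate to a block algebra.
\item Let $c(\Sigma)$ be the largest number of colours in a block algebra that
consists of $d$ blocks of size $1$ and satisfies $\Sigma$. Then
$1\le c(\Sigma)\le d/2$, and if $n^2\ge2d^3$, then
\[
\mu(\Sigma,n)=t(d,n)+c(\Sigma).
\]
For these $n$ the maximum is attained precisely by the conjugates of the
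balanced block algebras satisfying $\Sigma$ that have $d$ scalar blocks, no full
block and $c(\Sigma)$ colours.
\end{enumerate}
\end{theorem}

Thus for large $n$ the answer depends on $\Sigma$ only through the degree $d$,
apart from a constant that can be read off from $d\times d$ triangular matrices.
The bound \eqref{near}, the condition $n\ge2d$ and the exponent $3$ in (c) are
all best possible.

As an application we show that the maximum dimension of a Lie solvable
subalgebra of $\M_n(F)$ of index $m$ is
\[
t(2^m,n)+\min\{n,2^{m-1}\}
\]
if $\operatorname{char}F\ne2$, and we find the different answer in
characteristic $2$ (Theorem \ref{solvable}). We also determine the maximum
dimension of a subalgebra satisfying $s_{2q}$, for all $n$ and $q$ (Theorem
\ref{standard}).

The proof is a linear version of the symmetrization used by Zykov \cite{Zy} and
Erd\H{o}s \cite{Er} to prove Tur\'an's theorem. There one takes a vertex of
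maximum degree and turns its non-neighbours into copies of it. Here we take a
vector $v$ for which $\dim_FvR$ is largest, and turn the directions outside $vR$
into copies of $v$. The point is that this can be done without losing any
identity of $R$. We use a rank argument of Flanders \cite{Fl}, and a
degeneration of the kind applied to spaces of matrices in \cite{DKK} and
\cite{ORS}. Counting dimension through the annihilators of vectors is an idea
from \cite{Gu} and \cite{SBWZ}. The term $\lfloor n/d\rfloor$ in \eqref{near} is
the one that appears in Brouwer's refinement \cite{Br} of Tur\'an's theorem.

Section 3 collects the properties of block algebras that we need. The
symmetrization is developed in Section 4, and Theorem \ref{main} is proved in
Section 5. Section 6 contains the explicit formulas. In Section 7 we drop the
requirement of closure under multiplication. Section 8 gives the examples that
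show sharpness, together with a counterexample to the conjecture on artinian
rings in \cite[Section 9]{SBWZ}. Section 9 lists some remaining problems.

\section{Preliminaries}

Algebras are associative with $1$ unless they are called Lie algebras, and
subalgebras of $\M_n(F)$ contain $I_n$. Dimensions are taken over $F$. We write
$E_{ij}$ for the matrix units and $\U_n(F)$ for the algebra of upper triangular
matrices. Matrices act on the right of the space $V=F^n$ of row vectors. For
subspaces $X,Y$ of $V$ put
\[
H(X,Y)\define\{a\in\M_n(F):Xa=0,\ Va\subseteq Y\},\qquad N(X)\define H(X,X).
\]

A subspace $L$ of $\M_n(F)$ \emph{satisfies} a polynomial if the polynomial
vanishes whenever its arguments are taken from $L$. We use two standard facts
(see \cite[Chapter 4]{Dr}), whose proofs involve only the linear structure of
$L$. If $F$ is infinite, then $L$ satisfies the homogeneous components of each
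polynomial it satisfies. Over any field, if $L$ satisfies a nonzero polynomial
of degree $d$, then it satisfies a nonzero multilinear polynomial of degree at
most $d$, and hence one of each degree $p\ge d$.

A \emph{staircase} of length $p$ is a sequence of $p$ matrices whose product is
nonzero in the given order and zero in every other order. No nonzero multilinear
polynomial of degree $p$ vanishes on all rearrangements of a staircase. This
gives the classical staircase lemma.

\begin{lemma}\label{stair}
If $L$ satisfies a nonzero polynomial of degree $d$, then every staircase in $L$
has length less than $d$.
\end{lemma}

In \eqref{turan}, moving one unit from $n_j$ to $n_i$ changes the sum by
$n_j-n_i-1$. The maximum is therefore attained exactly when the $n_i$ differ by
at most $1$. It follows that $t(\ell,n)$ is nondecreasing in $\ell$, and
strictly increasing for $\ell\le n$. It also follows that
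\[
t(\ell,n)=\frac{n^2}{2}-\frac{n^2}{2\ell}-\frac{\rho(\ell-\rho)}{2\ell},
\]
where $\rho$ is the remainder of $n$ modulo $\ell$ (compare \cite[Theorem
31]{SBWZ}). The last fraction lies between $0$ and $\ell/8$, so
\begin{equation}\label{gap}
t(d,n)-t(d-j,n)\ge\frac{jn^2}{2d^2}-\frac d8\qquad(1\le j<d).
\end{equation}

\section{Block algebras and the passage to an infinite field}

We first show that the size of a scalar block has no effect on identities. Let
$P$ and $X$ be finite dimensional spaces, possibly zero, and let $D$ be a
subspace of $\End P\times F\times\End X$. For $u\ge1$ let $Q_u(D)$ be the space
of all operators on $P\oplus F^u\oplus X$ of the form
\begin{equation}\label{Q}
\begin{pmatrix}\alpha&x&z\\0&\lambda I_u&y\\0&0&\beta\end{pmatrix},
\qquad(\alpha,\lambda,\beta)\in D,\quad x,y,z\text{ arbitrary}.
\end{equation}

\begin{lemma}\label{blow}
The spaces $Q_u(D)$, $u\ge1$, all satisfy the same polynomials. In particular, a
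block algebra and its skeleton satisfy the same polynomials.
\end{lemma}

\begin{proof}
Every element of $Q_1(D)$ is the restriction of an element of $Q_u(D)$ that
leaves $P\oplus F\oplus X$ invariant, where $F$ is the first coordinate line of
$F^u$. So $Q_1(D)$ satisfies every polynomial that $Q_u(D)$ does.

For the converse, let $A_u$ be the algebra $Q_u(\End P\times F\times\End X)$.
Let $C$ be the subalgebra of the direct power $(A_1)^u$ consisting of the tuples
whose members have a common diagonal $(\alpha,\lambda,\beta)$. If the $i$th
member has off-diagonal blocks $x_i,y_i,z_i$, send the tuple to the matrix
\eqref{Q} in which $x$ has columns $x_i$, $y$ has rows $y_i$, and $z=\sum z_i$.
Since $xy'=\sum x_iy_i'$, this is a homomorphism $C\to A_u$ of algebras with
$1$. It maps $C\cap Q_1(D)^u$ onto $Q_u(D)$, which proves the converse.

The last assertion follows by treating one scalar block at a time.
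\end{proof}

\begin{lemma}\label{cost}
If a block algebra $T\subseteq\M_n(F)$ satisfies a nonzero polynomial of degree
$d$, then
\begin{equation}\label{budget}
2k+\ell\le d\qquad\text{and}\qquad 2k+2c\le d.
\end{equation}
Moreover, for every block algebra $T\subseteq\M_n(F)$,
\begin{equation}\label{upper}
\dim T\le t(k+\ell,n)+\sum_{i=1}^r\binom{k_i+1}{2}+c.
\end{equation}
\end{lemma}

\begin{proof}
Let $i_1<\cdots<i_{k+\ell}$ consist of all indices in the full blocks and one
index from each scalar block. Take the matrices $E_{i_si_{s+1}}$, together with
$E_{i_si_s}$ for each $i_s$ in a full block. In the natural order they form a
staircase in $T$ of length $2k+\ell-1$.

Next let $j_1<\cdots<j_{k+c}$ consist of all indices in the full blocks and one
index of each colour. Let $\varepsilon_s$ be $E_{j_sj_s}$ in the first case, and
the sum of all $E_{ii}$ with $i$ of the same colour as $j_s$ in the second. The
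$\varepsilon_s$ are orthogonal idempotents of $T$, and
$\varepsilon_1,E_{j_1j_2},\varepsilon_2,\ldots,\varepsilon_{k+c}$ is a staircase
of length $2(k+c)-1$. Now \eqref{budget} follows from Lemma \ref{stair}.

For \eqref{upper}, divide the indices into $k+\ell$ classes, namely the scalar
blocks and the single indices of the full blocks. The free entries above the
main diagonal correspond to the pairs of indices in different classes. The
entries on or below the main diagonal contribute the remaining terms.
\end{proof}

For the rest of this section $\Sigma$ is admissible and $d=d(\Sigma)$.

\begin{lemma}\label{field}
Let $F$ be finite, with algebraic closure $K$. Then $\Sigma$ is admissible over
$K$, with the same value of $d$. An $F$-algebra $R$ satisfies $\Sigma$ if and
only if $R\otimes_FK$ does. If $\mu(\Sigma,n)$ is attained by a block algebra
over $K$, then the same is true over $F$, and the two maxima are equal.
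\end{lemma}

\begin{proof}
As $\Sigma$ is multilinear, it can be tested on a basis. For the same reason its
consequences are spanned, over either field, by the polynomials
$m_0f(m_1,\ldots,m_p)m_{p+1}$ with $f\in\Sigma$ and monomials $m_i$, possibly
equal to $1$. This gives the first two assertions. The third follows, because
extension of scalars preserves dimension and every block algebra over $K$ comes
from one over $F$.
\end{proof}

We write $A(n_1,\ldots,n_\ell)$ for the block algebra with scalar blocks of
sizes $n_1,\ldots,n_\ell$, all of one colour, and no full block. Sizes equal to
zero are allowed, and those blocks are omitted. These are the algebras of type
$(n_1,\ldots,n_\ell)$ in \cite{SBWZ}.

\begin{lemma}\label{lower}
We have $d\ge2$, and $A(n_1,\ldots,n_d)$ satisfies $\Sigma$ for all
$n_1,\ldots,n_d$.
\end{lemma}

\begin{proof}
By Lemma \ref{field} we may take $F$ infinite. Then $F$ satisfies no nonzero
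polynomial of degree at most $1$, so $d\ge2$. We have
$A(n_1,\ldots,n_d)=FI_n+J$ with $J^d=0$. If $f\in\Sigma$ and $\lambda_i\in F$,
then all homogeneous components of $f(\lambda_1+x_1,\lambda_2+x_2,\ldots)$ are
consequences of $\Sigma$. Those of degree less than $d$ are therefore zero, and
the others vanish on $J$.
\end{proof}

\begin{lemma}\label{balance}
Let $n\ge d$. If a block algebra $T\subseteq\M_n(F)$ satisfies $\Sigma$ and has
a scalar block of size $u$, then
\[
\dim T\le\mu(\Sigma,n)-\lfloor n/d\rfloor+u.
\]
\end{lemma}

\begin{proof}
We may suppose that $u<\lfloor n/d\rfloor$. By \eqref{budget}, the average size
of the scalar blocks is $(n-k)/\ell\ge(n-k)/(d-k)\ge n/d$. So as long as the
given block has size less than $\lfloor n/d\rfloor$, another scalar block is
larger by at least $2$. Moving one unit from that block to the given one
increases the dimension, and preserves $\Sigma$ by Lemma \ref{blow}. This can be
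done $\lfloor n/d\rfloor-u$ times.
\end{proof}

\section{Symmetrization of subspaces of $\M_n(F)$}

In this section $F$ is infinite and $L$ is a subspace of $\M_n(F)$. Open and
closed refer to the Zariski topology. Since $F$ is infinite, finitely many
nonempty open subsets of a vector space always meet.

A \emph{ladder} for $L$ is a strictly descending chain
\begin{equation}\label{ladder}
V=V_0\supset V_1\supset\cdots\supset V_p=S\qquad(p\ge0)
\end{equation}
of $L$-invariant subspaces, such that $N(V_j)\subseteq L$ for all $j$ and each
step $V_{j-1}\supset V_j$ is of one of two kinds:
\begin{itemize}
\item[$\triangleright$] \emph{scalar}: every element of $L$ acts on
$V_{j-1}/V_j$ as a scalar;
\item[$\triangleright$] \emph{full}: $H(V_j,V_{j-1})\subseteq L$.
\end{itemize}
The \emph{size} of the step is $\dim V_{j-1}/V_j$. Every $L$ has the trivial
ladder, with $p=0$. The ladder is \emph{complete} if $S=0$.

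\begin{remark}\label{complete}
Suppose that the ladder is complete, and choose a basis adapted to it. Then $L$
consists of block upper triangular matrices. It contains all strictly block
upper triangular matrices, and all matrices supported in the diagonal block of a
full step. Thus $L$ is determined by its image in $F^\ell$, where $\ell$ is the
number of scalar steps, those of size $1$ included. If $L$ is a subalgebra, this
image is a subalgebra of $F^\ell$, and so is defined by equalities between
coordinates. Hence \emph{a subalgebra with a complete ladder is conjugate to a
block algebra}, with one diagonal block for each step. This remark holds over
any field.
\end{remark}

Fix a ladder \eqref{ladder} with $S\ne0$, and a complement $P$ of $S$ in $V$.
Our aim is to add a step to the ladder, changing $L$ if necessary. For $v\in S$
put
\[
W_v\define Fv+vL\subseteq S.
\]
The vectors $v\in S$ for which $\dim W_v$ is largest form a nonempty open subset
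$\Omega$ of $S$. Define $w\ge0$ and $u\ge1$ by
\[
\dim W_v=w+1\quad(v\in\Omega),\qquad\dim S=u+w.
\]
For $v\in\Omega$ put
\begin{align*}
L_v&\define\{a\in L:\ va\in Fv\},\\
Y_v&\define\{a\in L:\ Pa=0,\ va=0,\ W_va\subseteq Fv\},\\
Z_v&\define\{a\in L:\ Pa=0,\ va=0,\ Sa\subseteq Fv\}.
\end{align*}

Part (a) of the next lemma is the argument of Flanders \cite{Fl}.

\begin{lemma}\label{flanders}
\begin{enumerate}[\rm(a)]
\item If $v\in\Omega$, $a\in L$ and $va=\lambda v$, then
$S(a-\lambda)\subseteq W_v$.
\item If $u\ge2$, there is a nonempty open set $\Omega'\subseteq\Omega$ such
that $Z_v=0$ for all $v\in\Omega'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $b_0,\ldots,b_w\in FI_n+L$ such that the $vb_i$ form a basis of
$W_v$. Suppose that $x\in S$ and $y=x(a-\lambda)\notin W_v$. The $w+2$ vectors
$(v+\tau x)b_0,\ldots,(v+\tau x)b_w,y$ are independent for $\tau=0$, and hence
for some $\tau\ne0$. They all lie in $W_{v+\tau x}$, because
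$(v+\tau x)(a-\lambda)=\tau y$. This contradicts the definition of $w$.

(b) Fix $v_0\in\Omega$ and put $\Omega'=\Omega\setminus W_{v_0}$. This set is
nonempty, since $W_{v_0}\ne S$. Suppose that $v\in\Omega$ and $0\ne a\in Z_v$,
so that $Sa=Fv$. If $v_0a\ne0$, then $v\in v_0L$. If $v_0a=0$, then
$v\in W_{v_0}$ by (a). In both cases $v\notin\Omega'$.
\end{proof}

Let $v\in\Omega$. By Lemma \ref{flanders}(a), each $a\in Y_v$ induces a map
$S/W_v\to W_v/Fv$. This defines a linear map
\begin{equation}\label{theta}
Y_v\longrightarrow\Hom(S/W_v,\,W_v/Fv)
\end{equation}
with kernel $Z_v$. Its target has dimension $(u-1)w$. Let $\delta_v\ge0$ be the
codimension of its image.

Choose subspaces $X$ and $U$ with
\[
W_v=Fv\oplus X,\qquad S=U\oplus X,\qquad v\in U.
\]
Thus $\dim X=w$ and $\dim U=u$. By Lemma \ref{flanders}(a), $W_v$ is invariant
under $L_v$. So each $a\in L_v$ acts on $V/S\cong P$, on $Fv$, and on
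$W_v/Fv\cong X$. These three actions give a linear map
\[
\pi:L_v\longrightarrow\End P\times F\times\End X.
\]
The \emph{symmetrization} of $L$ at $v$ is
\[
L^v\define Q_u(\pi(L_v)),
\]
regarded as a space of operators on $V=P\oplus U\oplus X$.

\begin{theorem}\label{sym}
Let $v\in\Omega$. Then:
\begin{enumerate}[\rm(a)]
\item $L^v$ satisfies every polynomial that $L$ satisfies.
\item $\dim L^v=\dim L+\delta_v-\dim Z_v$.
\item The chain \eqref{ladder}, followed by $S\supset X$, is a ladder for $L^v$.
The old steps keep their kinds, and the new step is scalar of size $u$.
\item If $L$ is a subalgebra, or a Lie subalgebra, then so is $L^v$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Lemma \ref{blow} it is enough to consider $Q_1(\pi(L_v))$, which acts on
$P\oplus W_v=P\oplus Fv\oplus X$. An element $q$ of this space is given by its
diagonal $\pi(a)$, where $a\in L_v$, by a linear map $h:P\to W_v$, and by the
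$X$-component $y$ of $vq$. Extend $h$ by zero on $S$, so that $h\in N(S)$.
Choose $b\in L$ with $vb\in y+Fv$. As $N(S)\subseteq L$, we may change $a$ and
$b$ by elements of $N(S)$ so that both leave $P$ invariant.

Write $S=Fv\oplus S'$ with $X\subseteq S'$. For $\tau\ne0$ let $g_\tau$ multiply
$v$ by $\tau$ and fix $P\oplus S'$ pointwise, and put
\[
q(\tau)\define g_\tau^{-1}(a+\tau b)g_\tau+h.
\]
Since $g_\tau$ normalizes $N(S)$, we have $q(\tau)\in g_\tau^{-1}Lg_\tau$.
Conjugation by $g_\tau$ multiplies the component $Fv\to S'$ of $a+\tau b$ by
$\tau^{-1}$, multiplies the component $S'\to Fv$ by $\tau$, and does not change
the diagonal components. The component $Fv\to S'$ of $a$ is zero. Hence the
entries of $q(\tau)$ are polynomials in $\tau$, and $q(0)$ is defined.

The operator $q(0)$ acts on $P$ as $a+h$, sends $v$ to $va+y$, and sends
$x\in S'$ to the $S'$-component of $xa$. Since $Xa\subseteq Fv\oplus X$, it
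leaves $P\oplus W_v$ invariant, and its restriction to this subspace is $q$.

Now let $L$ satisfy $f$, and let $q_1,\ldots,q_s\in Q_1(\pi(L_v))$. Then
$f(q_1(\tau),\ldots,q_s(\tau))=0$ for all $\tau\ne0$, and so also for $\tau=0$.
Restriction to $P\oplus W_v$ gives $f(q_1,\ldots,q_s)=0$.

(b) The map $a\mapsto va+Fv$ shows that $\dim L/L_v=w$. The kernel of $\pi$ is
$N(S)\oplus Y_v$. Therefore
\begin{align*}
\dim L&=w+\dim\pi(L_v)+\dim N(S)+\dim Y_v,\\
\dim L^v&=\dim\pi(L_v)+\dim N(S)+uw.
\end{align*}
The difference is $(u-1)w-\dim Y_v=\delta_v-\dim Z_v$.

(c) Each element of $L^v$ leaves $S$ invariant and acts on $V/S$ as some element
of $L$ does. So the $V_j$ remain invariant, and scalar steps remain scalar.
Every element of $L$ that annihilates $S$ belongs to $L^v$. So $L^v$ contains
each $N(V_j)$, and full steps remain full. The assertions about the new step are
clear from \eqref{Q}.

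(d) In either case $L_v$ is a subalgebra of the same kind as $L$, and $\pi$ is a
homomorphism. The assertion follows from \eqref{Q}.
\end{proof}

By Lemma \ref{flanders}(b), we can symmetrize without loss of dimension unless
$u=1$ and $Z_v\ne0$. For a subalgebra this exceptional case produces a full
step.

\begin{proposition}\label{full}
Let $L$ be a subalgebra. Suppose that $u=1$, and that $Z_v\ne0$ for some
$v\in\Omega$. Then the ladder for $L$ can be extended by a full step
$S\supset X$, where $X$ depends only on $L$ and $S$.
\end{proposition}

\begin{proof}
For $\xi\in V^*$ and $x\in V$ let $\xi\otimes x$ be the operator
$y\mapsto\xi(y)x$. Put
\[
\Xi\define\{\xi\in V^*:\ \xi\otimes x\in L\text{ for all }x\in S\},
\]
and let $X$ be the common kernel of the members of $\Xi$. Then
$H(X,S)\subseteq L$. We have $X\subseteq S$ because $N(S)\subseteq L$, and hence
$N(X)\subseteq L$. For $a\in L$ we have $a(\xi\otimes x)=\xi'\otimes x$, where
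$\xi'(y)=\xi(ya)$. So $X$ is $L$-invariant.

It remains to show that $X\ne S$. A nonzero element of $Z_v$ has the form
$\xi\otimes v$ with $\xi(S)\ne0$. Since $u=1$ we have $vL=S$. As
$(\xi\otimes v)a=\xi\otimes va$, it follows that $\xi\in\Xi$.
\end{proof}

The next proposition shows that when symmetrization gains little dimension, it
merely enlarges $L$.

\begin{proposition}\label{rigid}
Suppose that $u\ge3$, or that $u=2$ and $L$ is a subalgebra. Suppose also that
$\delta_v\le u-2$ for all $v\in\Omega'$. Put $X=\bigcap_{v\in\Omega}W_v$. Then
$W_v=Fv\oplus X$ for all $v\in\Omega$, and with this choice of $X$ we have
\[
L^v=L+N(X)\quad\text{for some }v\in\Omega'.
\]
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $v\in\Omega'$. Call $x\in S$ \emph{bad} if
$xY_v+Fv\ne W_v$. For a bad $x$ there is a nonzero functional $\eta$ on $W_v/Fv$
such that the functional $\varphi\mapsto\eta\bigl((x+W_v)\varphi\bigr)$ vanishes
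on the image of \eqref{theta}. Bad vectors that are independent modulo $W_v$
give independent functionals, so there are at most $\delta_v$ of them. As
$\delta_v<u-1=\dim S/W_v$, the bad vectors and $W_v$ together span a proper
subspace $B_v$ of $S$.

Let $x\in\Omega\setminus B_v$. Then $W_x$ and $W_v$ are distinct spaces of
dimension $w+1$. Both contain $xY_v$, and $xY_v+Fv=W_v$. Hence
\begin{equation}\label{meet}
W_x\cap W_v=xY_v,\qquad\dim xY_v=w,\qquad W_v=Fv\oplus xY_v .
\end{equation}
Fix $v_1\in\Omega'$ and $v_2\in\Omega'\setminus B_{v_1}$, and put
\[
X_0\define W_{v_1}\cap W_{v_2}=v_2Y_{v_1}.
\]
Since $v_2\notin W_{v_1}$, the vectors $v_1,v_2$ are independent modulo $X_0$,
and $W_{v_i}=Fv_i\oplus X_0$ for $i=1,2$.

\emph{Step 2.} We show that $X_0$ is $L$-invariant and that $L$ acts on $S/X_0$
by scalars.

Suppose first that $u\ge3$. Then $G=W_{v_1}+W_{v_2}$ has dimension $w+2$, so
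$G\ne S$. Let $x\in\Omega$ lie outside $G\cup B_{v_1}\cup B_{v_2}$. The space
$W_x\cap G$ has dimension at most $w$. It contains $W_x\cap W_{v_1}$ and
$W_x\cap W_{v_2}$, which have dimension $w$ by \eqref{meet}. These two spaces
therefore coincide, and so are equal to $X_0$. Thus $W_x=Fx\oplus X_0$.

For $a\in L$, the condition that $x$ and $xa$ be dependent modulo $X_0$ is
closed. It holds on a nonempty open subset of $S$, and hence on all of $S$. So
$xa\in Fx+X_0$ for every $x\in S\setminus X_0$. For $y\in X_0$ it follows that
$ya=(v_i+y)a-v_ia\in W_{v_i}$ for $i=1,2$, whence $ya\in X_0$. Finally, every
nonzero vector of $S/X_0$ is an eigenvector of $a$, so $a$ acts there as a
scalar.

Suppose now that $u=2$ and $L$ is a subalgebra. The spaces $W_{v_i}=v_iL$ are
invariant, and so is $X_0$. The images of $v_1,v_2$ form a basis of $S/X_0$
consisting of common eigenvectors. If some $a\in L$ had different eigenvalues on
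them, then $(v_1+v_2)L+X_0=S$. But $(v_1+v_2)Y_{v_1}=v_2Y_{v_1}=X_0$, so we
would have $W_{v_1+v_2}=S$. This is impossible when $u=2$.

\emph{Step 3.} By Step 2, $W_v\subseteq Fv+X_0$ for all $v\in S$. For
$v\in\Omega$, comparison of dimensions gives $W_v=Fv\oplus X_0$. In particular
$X=X_0$.

An element $a\in Y_{v_1}$ annihilates $v_1$, so it acts as zero on $S/X$. Also
$Pa=0$ and $Xa\subseteq X\cap Fv_1=0$. Thus $Y_{v_1}\subseteq N(X)$. From
$v_2Y_{v_1}=X$ and $v_2L\subseteq Fv_2+X$ we obtain $L=L_{v_2}+Y_{v_1}$.
Therefore
\[
L+N(X)=L_{v_2}+N(X).
\]
In the decomposition $P\oplus U\oplus X$ used to define $L^{v_2}$, each
$a\in L_{v_2}$ has the form \eqref{Q} with diagonal $\pi(a)$, by Step 2. Since
$N(S)\subseteq L_{v_2}$, the right-hand side above is $L^{v_2}$.
\end{proof}

\section{Subalgebras of $\M_n(F)$ satisfying $\Sigma$: the main theorem}

\begin{theorem}\label{replace}
Let $F$ be infinite, and let $R$ be a subalgebra of $\M_n(F)$. There is a block
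algebra $T\subseteq\M_n(F)$ with $\dim T\ge\dim R$ that satisfies every
polynomial identity of $R$. If $R$ has a ladder with a scalar step of size $u$,
then $T$ can be chosen to have a scalar block of size $u$.
\end{theorem}

\begin{proof}
Start with a ladder for $R$, and suppose that it is not complete. If Proposition
\ref{full} applies, add a full step. Otherwise, by Lemma \ref{flanders}(b),
there is $v\in\Omega$ with $Z_v=0$, and we replace $R$ by $R^v$. By Theorem
\ref{sym}, this adds a step, preserves the earlier steps and all identities, and
does not lower the dimension. After at most $n$ repetitions the ladder is
complete, and Remark \ref{complete} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) By Theorem \ref{replace} and Lemma \ref{field}, the maximum is attained by a
block algebra. The remaining assertions follow from Lemmas \ref{blow} and
\ref{cost}.

(b) Note that \eqref{near} forces $n\ge2d$. Suppose first that $F$ is infinite.
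Let $R$ satisfy $\Sigma$ and \eqref{near}, and let a ladder for $R$ end in
$S\ne0$. We show that the ladder can be extended by one step to a ladder for a
subalgebra $R'\supseteq R$ that satisfies $\Sigma$.

If Proposition \ref{full} applies, take $R'=R$. Otherwise there are vectors
$v\in\Omega$ with $Z_v=0$. Let $v$ be any of them. Applying Theorem
\ref{replace} to $R^v$, we find a block algebra $T$ that satisfies $\Sigma$, has
a scalar block of size $u$, and has dimension at least $\dim R+\delta_v$. By
\eqref{near} and Lemma \ref{balance},
\[
\mu(\Sigma,n)-\lfloor n/d\rfloor+2+\delta_v\le\dim T
\le\mu(\Sigma,n)-\lfloor n/d\rfloor+u.
\]
Hence $\delta_v\le u-2$, and in particular $u\ge2$. Proposition \ref{rigid} now
shows that $R'=R+N(X)$ is a symmetrization of $R$. By Theorem \ref{sym} it has
the required properties.

Since $R'$ again satisfies \eqref{near}, we may start from the trivial ladder
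and repeat this step. We reach a subalgebra that contains $R$, satisfies
$\Sigma$ and has a complete ladder. Remark \ref{complete} finishes the proof for
infinite $F$.

If $F$ is finite, apply the construction to $R\otimes_FK$, where $K$ is the
algebraic closure of $F$. Lemma \ref{field} allows this. At each stage the new
subspace $X$ and the new algebra $R'$ are determined, without any choices, by
the preceding algebra and the subspace $S$. By induction they are all stable
under the Galois group of $K$ over $F$, and so are defined over $F$. The
$F$-points of the final algebra form a subalgebra of $\M_n(F)$ that contains
$R$, satisfies $\Sigma$ and has a complete ladder. Again Remark \ref{complete}
applies.

(c) Lemmas \ref{lower} and \ref{cost} give $1\le c(\Sigma)\le d/2$. Let
$n^2\ge2d^3$. As $d\ge2$, this implies $n\ge2d$. Consider a block algebra
$T\subseteq\M_n(F)$ satisfying $\Sigma$, and put $j=d-k-\ell$. By
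\eqref{budget} we have $k\le j$ and $k+c\le d/2$. If $j\ge1$, then
\begin{align*}
\dim T&\le t(d-j,n)+\binom k2+k+c&&\text{[by \eqref{upper}]}\\
&\le t(d,n)-jd+\frac d8+\frac{jd}4+\frac d2&&\text{[by \eqref{gap}]}\\
&<t(d,n).
\end{align*}
If $j=0$, then $k=0$ and $\ell=d$. By Lemma \ref{blow}, the largest dimension of
such a $T$ is $t(d,n)+c(\Sigma)$, and it is attained exactly when $T$ is
balanced and has $c(\Sigma)$ colours. Together with (a) and (b), this proves
(c).
\end{proof}

\section{The function $\mu(\Sigma,n)$ for particular identities}

In this section $F$ is any field. The \emph{join} $R_1*\cdots*R_q$ of matrix
algebras $R_1,\ldots,R_q$ consists of all block upper triangular matrices whose
$i$th diagonal block lies in $R_i$. Factors of size zero are allowed. If $R_i$
satisfies $f_i$, then the join satisfies $f_1f_2\cdots f_q$. Indeed, if
$V=V_0\supseteq\cdots\supseteq V_q=0$ is the associated flag, then every value
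of $f_i$ on the join maps $V_{i-1}$ into $V_i$.

Our first formula contains the main theorem of \cite{SBWZ} (the case $q=1$) and
the bound of \cite{Do} and \cite{WZ1} (the case $a_1=\cdots=a_q=2$). It also
shows that all values of $d$ and $c(\Sigma)$ allowed by Theorem \ref{main}
occur.

\begin{proposition}\label{product}
Let $f$ be a product of $q$ left-normed commutators in distinct variables, of
lengths $a_1,\ldots,a_q\ge2$, and let $d=a_1+\cdots+a_q$. Then $d(\{f\})=d$, and
for all $n$
\[
\mu(\{f\},n)=t(d,n)+\min\{n,q\}.
\]
\end{proposition}

\begin{proof}
Let a block algebra $T$ satisfy $f$. If $\varepsilon$ is an idempotent with
$\varepsilon a=0$ and $a\varepsilon=a$, then
$[a,\varepsilon,\ldots,\varepsilon]=a$. So each factor of $f$ takes the value
$E_{ij}$ whenever $i\ne j$ lie in one full block, or $i<j$ have different
colours. It follows that $T$ has no full block and at most $q$ colours. By Lemma
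\ref{cost}, $\dim T\le t(d,n)+\min\{n,q\}$, and Theorem \ref{main}(a) gives the
upper bound.

For the lower bound, write $n=n_1+\cdots+n_d$ with nonnegative terms that differ
by at most $1$. Divide the sequence into consecutive runs of lengths
$a_1,\ldots,a_q$, having ordered it so that $\min\{n,q\}$ runs have a positive
sum. The $i$th run defines an algebra $A(\ldots)$ that satisfies the commutator
of length $a_i$. The join of these algebras satisfies $f$ and has the required
dimension. For $n\ge d$ it has $d$ scalar blocks, so $d(\{f\})=d$ by
\eqref{budget}.
\end{proof}

Taking $q=1$ and using Theorem \ref{main}(b), we find all the extremal algebras
for the theorem of \cite{SBWZ} when $n$ is not too small.

\begin{corollary}
If $n\ge2m+2$, then the Lie nilpotent subalgebras of $\M_n(F)$ of index $m$ and
maximum dimension are precisely the conjugates of the balanced algebras
$A(n_1,\ldots,n_{m+1})$.
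\end{corollary}

We turn to Lie solvability. Put $L^{[1]}=L$, and let $L^{[s+1]}$ be the span of
the commutators of elements of $L^{[s]}$. As in \cite{SBWZ}, an algebra $R$ is
\emph{Lie solvable of index $m$} if $R^{[m+1]}=0$. This is a multilinear
identity of degree $2^m$. By a \emph{path} of length $p$ we mean matrix units
$E_{i_0i_1},\ldots,E_{i_{p-1}i_p}$ with $i_0<\cdots<i_p$. Taking commutators of
consecutive pairs shows that
\begin{equation}\label{path}
\text{if $L^{[s]}$ contains a path of length $p=2^h$, then }
E_{i_0i_p}\in L^{[s+h]}.
\end{equation}

\begin{theorem}\label{solvable}
Let $m,n\ge1$ and $q=2^{m-1}$. The maximum dimension of a Lie solvable
subalgebra of $\M_n(F)$ of index $m$ is
\[
t(2q,n)+
\begin{cases}
\min\{n,q\}&\text{if }\operatorname{char}F\ne2,\\[0.5ex]
\min\bigl\{\lfloor3n/2\rfloor,\lfloor(n+q)/2\rfloor,q\bigr\}
&\text{if }\operatorname{char}F=2.
\end{cases}
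\]
If $n\ge4q$, then in every characteristic the maximum is attained precisely by
the conjugates of the balanced block algebras
$A(n_1,n_2)*\cdots*A(n_{2q-1},n_{2q})$.
\end{theorem}

\begin{proof}
Let $T$ be a block algebra with $T^{[m+1]}=0$. By \eqref{budget} we have
$k+\ell\le2q$ and $c\le q$. If $T$ has no full block, then
$\dim T\le t(2q,n)+\min\{n,q\}$, which is within the stated bound.

Suppose that $T$ has $r\ge1$ full blocks. The Lie algebra $\mathfrak{sl}_3(F)$
is perfect, and so is $\mathfrak{sl}_2(F)$ unless $\operatorname{char}F=2$.
Hence $\operatorname{char}F=2$, and all full blocks have size $2$. The identity
element $\varepsilon$ of such a block lies in $T^{[3]}$, so $m\ge3$. We claim
that
\begin{equation}\label{char2}
4r+c\le q.
\end{equation}
Mark one index in each full block. List one index of each colour in increasing
order, and mark the first, fifth, ninth, \ldots\ of these. Let $i<j$ be marked.
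If one of them lies in a full block, then $E_{ij}=[\varepsilon,E_{ij}]$ for the
identity element $\varepsilon$ of that block, and three uses of this equation
give $E_{ij}\in T^{[4]}$. Otherwise $i$ and $j$ are joined by a path of length
$4$ through indices of distinct colours. This path lies in $T^{[2]}$, so again
$E_{ij}\in T^{[4]}$. By \eqref{path}, there are at most $2^{m-3}=q/4$ marked
indices. This proves \eqref{char2}.

Since also $2r+c\le n$, inequality \eqref{upper} gives
\begin{equation}\label{excess}
\dim T-t(2q,n)\le3r+c\le\min\{n+r,\,q-r\}.
\end{equation}
As $r\le n/2$, this is within the stated bound. Theorem \ref{main}(a) now gives
the upper bound for all subalgebras.

For the lower bound, let $R$ be a join of $q$ commutative algebras. Then
$R^{[2]}$ lies in an ideal $I$ with $I^q=0$, so $R^{[m+1]}\subseteq I^q=0$. The
proof of Proposition \ref{product} provides such a join of dimension
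$t(2q,n)+\min\{n,q\}$. This equals the stated bound unless
$\operatorname{char}F=2$, $m\ge3$ and $n<q$. In that case put
$r=\lfloor\frac12\min\{n,q-n\}\rfloor$, so that $0\le n-2r\le q-4r$. Let
$R\subseteq\M_n(F)$ be a join of $r$ copies of $\M_2(F)$ and $q/4-r$ algebras
$\U_j(F)$ with $0\le j\le4$. Every factor is Lie solvable of index $3$. So
$R^{[4]}$ lies in an ideal $I$ with $I^{q/4}=0$, and $R^{[m+1]}=0$. The
dimension of $R$ is $\binom n2+n+r=t(2q,n)+n+r$, as required.

Finally let $n\ge4q$, so that the maximum is $t(2q,n)+q$. By Theorem
\ref{main}(b), we need only identify the block algebras $T$ that attain it. By
\eqref{excess}, $T$ has no full block. Hence $\ell=2q$, $c=q$, and $T$ is
balanced. Let $T_0\subseteq\U_{2q}(F)$ be the skeleton of $T$. Every $E_{i,i+2}$
lies in $T_0^{[2]}$. If the indices $2i-1$ and $2i$ had different colours, then
\[
1,\,3,\,\ldots,\,2i-1,\,2i,\,2i+2,\,\ldots,\,2q
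\]
would be the indices of a path of length $q$ in $T_0^{[2]}$, and \eqref{path}
would give $T_0^{[m+1]}\ne0$. So each pair $\{2i-1,2i\}$ has one colour. These
$q$ colours are distinct, since $c=q$.
\end{proof}

For $m=2$ and $n\ge2$ the maximum is $t(4,n)+2=\lfloor3n^2/8\rfloor+2$. So Lie
solvability of index $2$ allows no larger dimension than \eqref{Dq} with $q=2$,
which settles the question studied in \cite{WZ2}.

The next theorem is a quantitative complement to the Amitsur--Levitzki theorem.
If $n\le\lfloor e/2\rfloor$, then $\M_n(F)$ itself satisfies an identity of
degree at most $e$, so we exclude this case.

\begin{theorem}\label{standard}
Let $e\ge2$, $q=\lfloor e/2\rfloor$ and $n>q$. The maximum dimension of a
subalgebra of $\M_n(F)$ that satisfies some nonzero polynomial of degree at most
$e$ is
\begin{equation}\label{ALmax}
\max_{0\le k<q}\ \bigl\{kn+t(e-2k,\,n-k)+q-k\bigr\}.
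\end{equation}
If $e=2q$, this is also the maximum dimension of a subalgebra satisfying
$s_{2q}$.
\end{theorem}

\begin{proof}
Such a subalgebra satisfies a nonzero multilinear polynomial of degree at most
$e$. By Theorem \ref{main}(a), we may take it to be a block algebra $T$. By
\eqref{budget}, $\ell\le e-2k$ and $c\le q-k$. As $k\le q<n$, there is a scalar
block, so $c\ge1$ and $k<q$. Now \eqref{dimblock} shows that $\dim T$ is at most
\eqref{ALmax}.

Conversely, let $0\le k<q$. Let $f$ be a product of $q-k$ commutators of total
length $e-2k$, and let $R\subseteq\M_{n-k}(F)$ attain the bound of Proposition
\ref{product} for $f$. The dimension of $\M_k(F)*R$ is the $k$th term of
\eqref{ALmax}. By the Amitsur--Levitzki theorem this join satisfies $s_{2k}f$,
where $s_0=1$ and the two factors have distinct variables. If $e=2q$, then
$s_{2k}f=s_{2k}s_2\cdots s_2$. The polynomial $s_{2q}$ is a signed sum of copies
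of this one with the variables permuted, so the join satisfies $s_{2q}$.
\end{proof}

\section{Linear spaces, Lie algebras and algebraic groups}

Closure under multiplication was needed in Section 4 only to deal with steps
where $u\le2$. For large $n$ these steps can be excluded by counting, so the
results extend to arbitrary subspaces.

Let $D$ be a subspace of $F^\ell$. A \emph{block space} of type $D$ consists of
all block upper triangular matrices, with $\ell$ diagonal blocks of given
positive sizes, whose diagonal blocks are $\lambda_1I,\ldots,\lambda_\ell I$
with $(\lambda_1,\ldots,\lambda_\ell)\in D$. Every block space is a solvable Lie
algebra. By Lemma \ref{blow}, the polynomials it satisfies depend only on $D$.

\begin{theorem}\label{spaces}
Let $F$ be infinite, and let $\Sigma$ be a set of polynomials in which the least
degree of a monomial that occurs is $d\ge2$. Let $\kappa$ be the largest
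dimension of a subspace $D\subseteq F^d$ whose block spaces satisfy $\Sigma$.
Then $0\le\kappa\le d-1$, and for $n\ge6d^2$ the following hold.
\begin{enumerate}[\rm(a)]
\item The maximum dimension of a subspace of $\M_n(F)$ satisfying $\Sigma$ is
$t(d,n)+\kappa$. The same is true for Lie subalgebras.
\item Every subspace that satisfies $\Sigma$ and has dimension at least
$t(d,n)+\kappa-\lfloor n/d\rfloor+2$ is conjugate to a subspace of a block space
that has $d$ blocks and satisfies $\Sigma$.
\end{enumerate}
In particular, the subspaces of maximum dimension are solvable Lie algebras.
\end{theorem}

\begin{proof}
The block spaces of type $0\subseteq F^d$ satisfy $\Sigma$, so $\kappa$ is
defined. A space satisfying $\Sigma$ satisfies a nonzero polynomial of degree
$d$. By Lemma \ref{stair}, a block space satisfying $\Sigma$ has at most $d$
blocks. By \eqref{budget}, $\U_d(F)$ does not satisfy $\Sigma$, so $\kappa<d$.

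Let $L$ satisfy $\Sigma$, let $\dim L>t(d,n)-\lfloor n/d\rfloor$, and let $L$
have a ladder whose steps are all scalar. Complete the ladder by repeated
symmetrization, choosing $v\in\Omega'$ whenever $u\ge2$. In a suitable basis the
result is a block space $T$ satisfying $\Sigma$. We claim that
\begin{equation}\label{claim}
T\text{ has $d$ blocks, each of size at least $3$, and }\dim T\ge\dim L.
\end{equation}
Let $T$ have $d-j$ blocks of size at least $3$. Then $j<d$, since $n>2d$, and
there are at most $j$ other blocks. Dimension is lost only at steps with $u=1$,
and the loss at such a step is at most $\dim Z_v<n$. The rows and columns of a
block of size $1$ contain at most $n$ free off-diagonal entries, and those of a
block of size $2$ contain at most $2n$. If $j\ge1$, then \eqref{gap} and
$n\ge6d^2$ give
\[
\dim L\le t(d-j,n)+2jn+d\le t(d,n)-jn+\tfrac98d\le t(d,n)-\tfrac12n.
\]
This contradicts the assumption on $L$. So $j=0$, no dimension is lost, and
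\eqref{claim} holds.

Taking the trivial ladder, we obtain $\dim L\le\dim T\le t(d,n)+\kappa$. A
balanced block space attains this bound, and (a) follows.

For (b), let $L$ have the stated dimension and an incomplete ladder whose steps
are all scalar. By \eqref{claim} we have $u\ge3$. For $v\in\Omega'$, apply
\eqref{claim} to $L^v$. This gives a block space $T$ with $d$ blocks, one of
them of size $u$, and with $\dim T\ge\dim L+\delta_v$. Moving units between
blocks, as in the proof of Lemma \ref{balance}, shows that
$\dim T\le t(d,n)+\kappa-\lfloor n/d\rfloor+u$. Hence $\delta_v\le u-2$. By
Proposition \ref{rigid} and Theorem \ref{sym}, the space $L+N(X)$ satisfies
$\Sigma$ and has a ladder with one more scalar step. Starting from the trivial
ladder and repeating this, we enlarge $L$ to a conjugate of a block space
satisfying $\Sigma$. It has $d$ blocks by \eqref{claim}.
\end{proof}

\begin{corollary}
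Let $\omega$ be an element of a free group that lies in the $d$th term of the
lower central series but not in the next, where $d\ge2$. There is an integer
$\kappa$, with $1\le\kappa\le d-1$, such that for all $n\ge6d^2$ the maximum
dimension of an algebraic subgroup of $\mathrm{GL}_n(\mathbb{C})$ satisfying the
law $\omega=1$ is $t(d,n)+\kappa$.
\end{corollary}

\begin{proof}
By a theorem of Magnus \cite[Chapter 5]{MKS}, the lowest nonzero term of the
power series $\omega(1+y_1,1+y_2,\ldots)-1$ has degree $d$. The same is then
true of $\omega(\exp x_1,\exp x_2,\ldots)-1$. Let $\Sigma$ be the set of
homogeneous components of the latter series, which converges for all matrices.
By analytic continuation, a connected complex Lie subgroup of
$\mathrm{GL}_n(\mathbb{C})$ satisfies $\omega=1$ if and only if its Lie algebra
satisfies $\Sigma$. Theorem \ref{spaces}(a) therefore gives the upper bound. It
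is attained by the Zariski closure of the connected subgroup belonging to a Lie
algebra of maximum dimension, since the closure satisfies the same law. Finally
$\kappa\ge1$, because the group of units of $A(n_1,\ldots,n_d)$ is nilpotent of
class less than $d$.
\end{proof}

For solvable Lie algebras no restriction on $n$ is needed.

\begin{proposition}
If $\operatorname{char}F=0$, then for all $m,n\ge1$ the maximum dimension of a
Lie subalgebra $L$ of $\mathfrak{gl}_n(F)$ with $L^{[m+1]}=0$ is
$t(2^m,n)+\min\{n,2^{m-1}\}$.
\end{proposition}

\begin{proof}
The value is attained, by Theorem \ref{solvable}. For the upper bound we may
take $F$ algebraically closed. Consider a ladder for $L$ that ends in $S\ne0$.
By Lie's theorem, $S$ has an $L$-invariant hyperplane $S_1$. Choose
$v\in\Omega\setminus S_1$. An element $a\in Z_v$ acts as zero on $S/S_1$, so
$Sa\subseteq S_1\cap Fv=0$. Thus $Z_v=0$. By repeated use of Theorem \ref{sym},
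we may therefore suppose that $L$ is a block space, of type $D\subseteq F^\ell$.
Lemma \ref{stair} gives $\ell\le2^m$. Choose $\dim D$ blocks whose coordinate
functions are independent on $D$, and one index in each. For two such indices
$i<j$ we have $E_{ij}\in L^{[2]}$. By \eqref{path}, $\dim D\le2^{m-1}$, and
clearly $\dim D\le n$.
\end{proof}

\section{Illustrative examples}

\begin{example}[Sharpness of Theorem \ref{main}(b)]\label{sharp}
Let $\Sigma$ consist of the identity \eqref{Dq}, so that $d=2q$, and let
$n\ge d$. The maximum is attained by the balanced join
$A(n_1,n_2)*\cdots*A(n_{d-1},n_d)$, where we take $n_1=\lfloor n/d\rfloor$.
Replace the first factor by the block diagonal algebra $A(n_1,n_2-1)\times F$,
which is also commutative. The new join $R$ satisfies $\Sigma$, and
\[
\dim R=\mu(\Sigma,n)-\lfloor n/d\rfloor+1.
\]
It contains $q+1$ nonzero orthogonal idempotents. A block algebra satisfying
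$\Sigma$ has no full block and at most $q$ colours, so it contains no conjugate
of $R$. Thus \eqref{near} cannot be weakened. For $d\le n<2d$, the algebra $R$
has maximum dimension, so the condition $n\ge2d$ cannot be weakened either.
\end{example}

\begin{example}[Full blocks are needed]
Let $\Sigma=\{s_{4k}\}$. Since $\M_{2k}(F)$ satisfies $\Sigma$, we have $d=4k$.
For $n>2k$, the term of \eqref{ALmax} with index $k$ exceeds the term with index
$0$ by at least
\[
\Bigl(\frac{n^2+k^2}2-\frac{n^2}{4k}+\frac{3k}4\Bigr)
-\Bigl(\frac{n^2}2-\frac{n^2}{8k}+2k\Bigr)=\frac{4k^3-10k^2-n^2}{8k}.
\]
So $\mu(\Sigma,n)>t(d,n)+d/2$ whenever $n>d/2$ and $n^2<d^3/16-5d^2/8$. In this
range every extremal block algebra has a full block, and the formula of Theorem
\ref{main}(c) fails. The exponent $3$ in that statement is therefore best
possible.
\end{example}

\begin{example}[Finite fields]\label{finite}
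Over the field with $p$ elements, the diagonal matrices satisfy $x^p=x$. The
only block algebra in $\M_n(F)$ that does so is $FI_n$. Some restriction on
$\Sigma$ is therefore necessary when $F$ is finite.
\end{example}

\begin{example}[Artinian rings]
It is conjectured in \cite[Section 9]{SBWZ} that an artinian ring which is Lie
nilpotent of index $m$, and has a faithful right module of length $n$, has
length at most $t(m+1,n)+1$. In fact there is no bound at all, even for $m=n=2$.
Let $K=\mathbb{Q}(z_1,\ldots,z_s)$, and let
$\mathcal{D}=K+K\partial_1+\cdots+K\partial_s$ be the space of differential
operators on $K$ of order at most $1$. It has dimension $s+1$ over $K$ on either
side. So the ring
\[
R=\left\{\begin{pmatrix}\lambda&\Delta\\0&\lambda\end{pmatrix}:
\lambda\in K,\ \Delta\in\mathcal{D}\right\}
\]
has length $s+2$ on either side. Since $[K,\mathcal{D}]\subseteq K$, all
commutators lie in $KE_{12}$, which is central. Thus $R$ is Lie nilpotent of
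index $2$. The columns with two entries from $K$ form a faithful left $R$-module
of length $2$. The opposite ring of $R$ is therefore a counterexample for every
$s\ge1$.
\end{example}

\section{Open questions}

\begin{enumerate}[(1)]
\item For $n<2d$, Theorem \ref{main}(a) gives the maximum dimension, but Example
\ref{sharp} shows that it need not be attained only by block algebras. Can all
the extremal algebras in this range be described uniformly?

\item Let $F$ be finite, and let $\Sigma$ be an arbitrary set of identities of
$F$. In view of Example \ref{finite}, which algebras should replace the block
algebras? Is $\mu(\Sigma,n)$ still a quasi-polynomial in $n$ for large $n$?

\item What is the least $n$ from which Theorem \ref{spaces} holds for every
$\Sigma$ with a given $d$? Is it of order $d^{3/2}$, as it is for subalgebras?
\end{enumerate}

\end{document}
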